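\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{\{0,1\}^{\N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem_star}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Kakeya sets and the halting problem]{Kakeya sets, random slopes and the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Yu asked whether there is a Kakeya set in the plane all of whose points
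compute the halting problem. We prove: (i) that every direction has a line
whose points compute any prescribed sequence, outside an $F_\sigma$ set of
length zero, (ii) that no exception is needed when the slope is not computably
random, (iii) that for almost every slope and a non-computable sequence, each
single reduction fails on a set of Hausdorff dimension one. It follows that the
answer to Yu's question is negative for weak truth-table reducibility. We also
characterize the weakly random reals by the lines having them as slope. For
Turing reducibility our answer is partial: the computably random slopes which
do not compute the halting problem remain open.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A planar Kakeya set is a set containing a line $y=\alpha x+C$ for every slope
$\alpha$. Such a set can have area zero, and one may ask how much algorithmic
information its points carry. J.~Lutz and N.~Lutz \cite{LL15} showed that in
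every direction some line misses all the Martin-L\"of random points. They later
recovered the dimension of planar Kakeya sets from the Kolmogorov complexity of
their points \cite{LL18}. The effective dimensions of the points of a given
line were studied by N.~Lutz and Stull \cite{LS20} and by Stull \cite{Stu22}.

These results measure the \emph{amount} of information in a point. A question
of L.~Yu \cite[Problem 4.1]{Open26} is about its \emph{content}:
\begin{quote}
Is there a Kakeya set $A\subseteq\R^2$ such that $x\oplus y\geq_T\emptyset'$
for every $(x,y)\in A$?
\end{quote}
In other words, given $\alpha$, we wish to write the halting problem into the
intercept $C$ so that it can be read from each point $(x,\alpha x+C)$. When
$\alpha$ is computable this is immediate, as the point computes $C$. In general
the term $\alpha x$ acts as a noise which the reader does not know. We are not
aware of earlier published results on the question.

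In this paper we obtain partial answers in both directions. We first show, in
section \ref{sec:nonrandom}, that any effective way of betting on the digits of
the slope can be converted into room for a message.

\begin{theorem_star}[\ref{thm:nonrandom}]
If $\alpha$ is not computably random, then for every $Z\in\Cantor$ there is a
line of slope $\alpha$ all of whose points compute $Z$.
\end{theorem_star}

For random slopes we use instead the smallness of a Besicovitch set, which we
translate by a suitably chosen real (section \ref{sec:all}). This gives a
statement valid in all directions.

\begin{theorem_star}[\ref{thm:all}]
For every $\alpha\in\R$ and every $Z\in\Cantor$ there is $C$ such that
$(x,\alpha x+C)$ computes $Z$ for all $x$ outside a countable union of compact
null sets.
\end{theorem_star}

Hence there is a Kakeya set on each line of which both the almost sure point
and the Baire generic point compute $\emptyset'$. For a random slope, the proof
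uses one reduction along the whole line. Our main result, proved in section
\ref{sec:obstruction}, is that the exceptional set of such a reduction is as
large as possible in dimension, however the line and the reduction are chosen.

\begin{theorem_star}[\ref{thm:dimension}, \ref{cor:wtt}]
Let $Z$ be non-computable. For almost every $\alpha$ and every $C$:
\begin{enumerate}
\item each Turing functional fails to compute $Z$ from $(x,\alpha x+C)$ on a
set of abscissas which has Hausdorff dimension $1$ in every interval,
\item for each $f:\N\to\N$, computable or not, the points of the line which
compute $Z$ with use bounded by $f$ form a meager subset of the line.
\end{enumerate}
In particular, every Kakeya set has a point which does not compute $Z$ by a
weak truth-table reduction.
\end{theorem_star}

Finally, for truth-table reductions we determine exactly which slopes can carry
every message (section \ref{sec:randomness}).

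\begin{theorem_star}[\ref{thm:tt}]
A real $\alpha$ fails to be weakly random if and only if for every $Z$ there is
a line of slope $\alpha$ all of whose points truth-table compute $Z$.
\end{theorem_star}

These results do not settle Yu's question as it was asked. They give a positive
answer for each slope which is not computably random or which computes
$\emptyset'$, and a negative answer when the use of the reductions is bounded.
For the other slopes, which have full measure, we do not know whether different
reductions at different points can cover a whole line (see remark
\ref{rem:open}).

Several ideas used below are borrowed. Turning a martingale into a monotone
function is the basic step in the study of randomness and differentiability
\cite{BMN16}. The Besicovitch set of section \ref{sec:all} is, up to a change
of coordinates, the one of Kahane \cite{Kah69}, and the set of translations is
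built as in Mycielski's theorem \cite{Myc67}. In section
\ref{sec:obstruction}, non-computability enters through a variant of the
measure argument of de Leeuw, Moore, Shannon, Shapiro and of Sacks (see
\cite[\S 8.12]{DH10}). The bound on the dimension rests on the radial
projection theorem of Orponen, Shmerkin and Wang \cite{OSW24}.

%*********************************
\section{Preliminaries}\label{sec:prelim}

We write $\lambda$ for the Lebesgue measure, $|I|$ for the length of an
interval and $Z\uh n$ for the first $n$ terms of a sequence. Intervals are
always non-degenerate.

\subsection{Lines and segments}

The line $y=ax+c$ is identified with the point $\ell=(a,c)$ of the
\defin{dual plane}, and $\pi(\ell)=a$ is its slope. We put
$p_\ell(x)=(x,ax+c)$. Two lines with different slopes cross at the abscissa
\[
\chi(\ell,\ell')=-\frac{c-c'}{a-a'},
\]
which only depends on the direction of $\ell'-\ell$. The lines through a point
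$(x_0,y_0)$ form the line $c=y_0-x_0a$ of the dual plane.

If $I=[u,v]$, the \defin{segment} of $\ell$ over $I$ is $p_\ell(I)$. Its
\defin{heights} are $s(\ell)=au+c$ and $t(\ell)=av+c$. They are linear
coordinates on the dual plane, and $\pi=(t-s)/|I|$. Two segments over $I$ are
disjoint exactly when both heights of one are smaller than the corresponding
heights of the other.

\subsection{Effectively closed sets}

An open set is \defin{r.e.\ open} if it is the union of a recursively
enumerable family of rational boxes (of cylinders, in $\Cantor$). Its
complement is \defin{effectively closed}, and is \defin{effectively compact}
if it is also bounded. The following facts are standard consequences of
compactness, and hold uniformly.
\begin{itemize}
\item Computable images of effectively compact sets are effectively compact.
\item The measure of an effectively compact set is upper semi-computable, for
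any computable measure.
\item If $P\subseteq\R^k\times\R$ is effectively compact and $q$ is rational,
the set of $z$ whose section $P_z$ has length less than $q$ is r.e.\ open.
\item If $G\subseteq\R^2$ is r.e.\ open and $I$ is a compact rational interval,
the conditions $p_\ell(I)\subseteq G$ and $p_\ell(I)\cap G\neq\emptyset$ define
r.e.\ open sets of lines.
\item An effectively closed subset of $\Cantor$ with only one element computes
this element. The same holds relative to an oracle.
\end{itemize}

\subsection{Points as oracles}

A \defin{dyadic square} of level $k$ is a set
$[i2^{-k},(i+1)2^{-k})\times[j2^{-k},(j+1)2^{-k})$ with $i,j$ integers. Reading
the integer parts and the first $k$ binary digits of $x$ and $y$ is the same as
learning which square of level $k$ contains $(x,y)$. Reductions to $x\oplus y$
can thus be described as follows.

\begin{definition}
A \defin{functional} is an r.e.\ set $\Phi$ of triples $(Q,n,b)$, with $Q$ a
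dyadic square, $n\in\N$ and $b\in\{0,1\}$, such that two triples with the same
$n$ and intersecting squares have the same $b$. We write $\Phi(p)(n)=b$ if
$(Q,n,b)\in\Phi$ for some $Q\ni p$. The point $p$ \defin{computes} $Z$ by
$\Phi$ if $\Phi(p)(n)=Z(n)$ for all $n$. It does so \defin{with use $f$} if for
each $n$ the square $Q$ can be taken of level at most $f(n)$.
\end{definition}

The reduction is \defin{weak truth-table} if $f$ is computable. It is
\defin{truth-table} if moreover $\Phi$ consists, for each $n$, of one triple
$(Q,n,b)$ for every square $Q$ of level $f(n)$.

It is more convenient to work with open sets. Given $\Phi$, let $G_{n,b}$ be
the set of points having a neighborhood which is covered by the closures of
finitely many squares $Q$ with $(Q,n,b)\in\Phi$. These sets are uniformly
r.e.\ open.

\begin{lemma}\label{lem:open}
Let $\Phi$ be a functional.
\begin{enumerate}
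\item If no coordinate of $p$ is a dyadic rational, then $\Phi(p)(n)=b$ if and
only if $p\in G_{n,b}$. The sets $G_{n,0}$ and $G_{n,1}$ are disjoint.
\item Let $\ell$ have an irrational slope. Suppose that $p_\ell(x)$ computes
$Z$ by $\Phi$ with use $f$, for all $x$ in a somewhere dense set. Then there is
a compact rational interval $I$ such that $p_\ell(I)\subseteq G_{n,Z(n)}$ for
all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point with no dyadic coordinate which lies in the closure of a square
lies in its interior. This gives the equivalence. Such points are dense, so the
open set $G_{n,0}\cap G_{n,1}$ is empty.

(2) Let the given set be dense in the open interval $I'$. As its slope is
irrational, $\ell$ has at most one point with two dyadic coordinates. Take a
compact rational interval $I\subseteq I'$ avoiding the abscissa of this point.

Fix $n$. If the interior of a square of level $f(n)$ meets $p_\ell(I')$, it
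contains a point which computes $Z$ with use $f$. The square is then included
in some $Q$ with $(Q,n,Z(n))\in\Phi$. Now a point of $p_\ell(I)$ is not a
vertex of the grid of level $f(n)$. So it is interior to one square of this
grid, or it lies on an edge shared by two squares. In the second case $\ell$
crosses the edge, so $p_\ell(I')$ meets the interiors of both squares. In
either case the point is in $G_{n,Z(n)}$.
\end{proof}

\subsection{Randomness of the slope}

We refer to \cite[Chapter 7]{DH10}. For a real $\alpha$, let $\alpha\uh n$ be
the first $n$ binary digits of its fractional part. A \defin{martingale} is a
map $M$ from binary strings to positive rationals with
$M(\tau0)+M(\tau1)=2M(\tau)$. The real $\alpha$ is \defin{computably random} if
every computable martingale is bounded on the strings $\alpha\uh n$. It is
\defin{weakly random} if it belongs to no effectively closed null set.

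\begin{proposition}[Wang, see {\cite[\S 7.2]{DH10}}]\label{prop:wang}
If $\alpha$ is not weakly random, there are a computable martingale $M$ and a
computable non-decreasing unbounded function $g$ such that
$M(\alpha\uh n)\geq g(n)$ for all $n$.
\end{proposition}

\subsection{Projections}

We need three results from geometric measure theory. For the first two see
\cite[Chapters 18 and 9]{Mat95}. Let
\[
\Gamma=\Big\{\sum_{i\geq1}d_i4^{-i}:d_i\in\{0,1\}\Big\}.
\]

\begin{theorem}[Besicovitch]\label{thm:besicovitch}
Almost every orthogonal projection of $\Gamma\times\Gamma$ has length zero.
\end{theorem}

\begin{theorem}[Marstrand]\label{thm:marstrand}
If $Y\subseteq\R^2$ is Borel, almost every orthogonal projection of $Y$ has
Hausdorff dimension $\min\{\dimH Y,1\}$.
\end{theorem}

\begin{theorem}[Orponen, Shmerkin, Wang {\cite[Theorem 1.1]{OSW24}}]\label{thm:osw}
Let $X,Y\subseteq\R^2$ be Borel sets, with $X$ not contained in a line. Then
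\[
\sup_{z\in X}\ \dimH\Big\{\frac{w-z}{|w-z|}:w\in Y\setminus\{z\}\Big\}
\geq\min\{\dimH X,\dimH Y,1\}.
\]
\end{theorem}

%*********************************
\section{Coding along non-random slopes}\label{sec:nonrandom}

If the slope computes $Z$, the line $y=\alpha x-\alpha^2$ is a solution:
$\alpha$ is one of the numbers $(x\pm\sqrt{x^2-4y})/2$, so every point computes
it. The next result applies to slopes which know nothing about $Z$.

\begin{theorem}\label{thm:nonrandom}
Let $\alpha$ be not computably random and $Z\in\Cantor$. There is a line of
slope $\alpha$ all of whose points compute $Z$. If $\alpha$ is not weakly
random, the line can be chosen so that all its points truth-table compute $Z$.
\end{theorem}

We build a computable binary tree of parallelograms in the dual plane. The
height of a parallelogram, relative to its width, plays the role of a capital.
When the capital is large enough, part of it is spent to store one bit.

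\subsection{The tree}

Let $M$ be a computable martingale which is unbounded along $\alpha$. For a
string $\tau$, let $J_\tau$ be the corresponding closed dyadic subinterval of
$[\lfloor\alpha\rfloor,\lfloor\alpha\rfloor+1]$. A \defin{node} is a triple
$v=(\tau,k,H)$, where $k\geq1$ is an integer and $H$ is a compact rational
interval. It stands for the compact set of lines
\[
R(v)=\{(a,c):a\in J_\tau,\ c-ka\in H\}.
\]
The ordinates of these lines at the abscissa $x$ fill the interval
$R(v)_x=(x+k)J_\tau+H$. The \defin{capital} of $v$ is $r(v)=|H|/|J_\tau|$.

The root is $(\emptyset,1,[0,1])$. The children $v_0,v_1$ of a node are defined
according to its capital.
\begin{itemize}
\item If $r(v)<8(k+1)$, then $v$ is a \defin{betting node} and
$v_b=(\tau b,k,H_b)$. Here $H_0$ is the initial and $H_1$ the final subinterval
of $H$ with lengths
\[
|H_b|=(1-2^{-|\tau|-2})\,\frac{M(\tau b)}{2M(\tau)}\,|H|.
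\]
\item Otherwise $v$ is a \defin{coding node} and $v_b=(\tau,k+1,H_b)$, where
\[
H_b=\min H-\min J_\tau+\Big[\,b\,\frac{|H|}2,\ b\,\frac{|H|}2+\frac{|H|}4\Big].
\]
\end{itemize}

\begin{lemma}\label{lem:tree}
For each node $v=(\tau,k,H)$ one has $R(v_b)\subseteq R(v)$. One can compute
from $v$ a rational $\gamma>0$ and an affine function $\varphi$ with rational
coefficients such that, for $|x|\leq k$,
\[
\max R(v_0)_x\leq\varphi(x)\quad\text{and}\quad
\min R(v_1)_x\geq\varphi(x)+\gamma.
\]
\end{lemma}

\begin{proof}
At a betting node the inclusion is clear. Let $m$ be the midpoint of $J_\tau$.
Since $x+k\geq0$, the top of $R(v_0)_x$ is $\varphi(x)=(x+k)m+\max H_0$ and the
bottom of $R(v_1)_x$ is $(x+k)m+\min H_1$. Their difference is
$\gamma=2^{-|\tau|-2}|H|$.

At a coding node $|H|/4\geq(2k+2)|J_\tau|$. If $(a,c)\in R(v_b)$ then
\[
c-ka\in H_b+J_\tau\subseteq\min H+\big[0,\tfrac34|H|+|J_\tau|\big]\subseteq H.
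\]
The top of $R(v_0)_x$ is $\varphi(x)=(x+k+1)\max J_\tau+\max H_0$. The bottom
of $R(v_1)_x$ exceeds it by $|H|/4-(x+k+1)|J_\tau|$, which is at least
$\gamma=|J_\tau|$.
\end{proof}

\subsection{Reading the message}

\begin{proof}[Proof of theorem \ref{thm:nonrandom}]
Consider the branch which follows the next digit of $\alpha$ at each betting
node, and the bit $Z(k-1)$ at a coding node $(\tau,k,H)$. A betting step
multiplies the capital by $(1-2^{-|\tau|-2})M(\tau b)/M(\tau)$, and a coding
step divides it by $4$. As $\prod_{i\geq0}(1-2^{-i-2})\geq1/2$, every node
satisfies
\begin{equation}\label{eq:capital}
r(\tau,k,H)\geq4^{1-k}\,\frac{M(\tau)}{2M(\emptyset)}.
\end{equation}
The branch has infinitely many betting nodes, since coding steps lower the
capital and raise the threshold. It has infinitely many coding nodes as well.
Otherwise $k$ would be eventually constant, and \eqref{eq:capital} would bound
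$M$ along $\alpha$. The compact sets $R(v)$ decrease along the branch, so they
have a common element. This is a line $\ell$ of slope $\alpha$.

Let $(x,y)$ be a point of $\ell$. Give the algorithm, as finite advice, a node
$(\tau,k,H)$ of the branch with $k\geq|x|$ and the bits of $Z$ coded above it.
At each later node $v$ of the branch, $y$ lies in $R(v_b)_x$ for the correct
child $v_b$. By lemma \ref{lem:tree}, $b$ is found by computing $y-\varphi(x)$
up to $\gamma/3$ and comparing the result with $\gamma/2$. So the algorithm
follows the branch and reads $Z$.

If $\alpha$ is not weakly random, take $M$ and $g$ from proposition
\ref{prop:wang}. At a betting node of the branch, \eqref{eq:capital} gives
$g(|\tau|)<16(k+1)4^{k-1}M(\emptyset)$. The depth of the $k$-th coding node is
therefore bounded by a computable function of $k$. On an arbitrary oracle the
algorithm still picks a child at each node. We stop it at this depth, and let
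it answer $0$ if the required bit has not been met. The resulting reduction is
total, with a computable use.
\end{proof}

%*********************************
\section{Coding along every slope}\label{sec:all}

\begin{theorem}\label{thm:all}
For every $\alpha\in\R$ and every $Z\in\Cantor$ there is a line $\ell$ of slope
$\alpha$ such that $p_\ell(x)$ computes $Z$ for all $x$ outside a countable
union of compact null sets. If $\alpha$ is weakly random, one functional works
for all these $x$.
\end{theorem}

\subsection{Almost disjoint translates of a Besicovitch set}

Consider the effectively compact set of lines
\[
K=\{(d+2e,\,d):d,e\in\Gamma\}.
\]
Let $\mu$ be the computable measure on $K$ for which the digits of $d$ and $e$
are independent fair bits. The base $4$ digits of the slope determine those of
$d$ and $e$. Hence $\pi$ maps $K$ onto $[0,1]$, is one-to-one outside a
countable set, and sends $\mu$ to $\lambda$. The ordinates at $x$ of the lines
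of $K$ form the set
\[
B_x=\{(x+1)d+2xe:d,e\in\Gamma\}.
\]
By theorem \ref{thm:besicovitch}, $\lambda(B_x)=0$ for almost every $x$.

For $N\geq1$ and a compact set $D\subseteq\R$, put
\[
E_N(D)=\{((a,c),x)\in K\times[-N,N]:ax+c\in B_x+D\}
\]
and $m_N(D)=(\mu\times\lambda)(E_N(D))$. The set $E_N(D)$ is compact, and it is
effectively compact when $D$ is. The quantity $m_N(D)$ is non-decreasing in $N$
and in $D$, and is sub-additive in $D$.

\begin{lemma}\label{lem:translates}
There is a computable injection $\theta:\Cantor\to[0,1]$ such that the sets
\[
D_j=\{\theta(X)-\theta(Y):X\uh j\neq Y\uh j\}
\]
satisfy $m_N(D_j)=0$ for all $N$ and $j$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
$\int_\R m_N(\{u\})\,du=\int_{-N}^N\lambda(B_x)\,dx=0$. So $m_N(\{u\})=0$ for
almost every $u$. For such a $u$, $m_N([u-\delta,u+\delta])$ tends to $0$ with
$\delta$, because the sets $E_N([u-\delta,u+\delta])$ decrease to
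$E_N(\{u\})$.

We define compact rational intervals $T_\sigma$, starting from
$T_\emptyset=[0,1]$. The intervals $T_{\sigma0}$ and $T_{\sigma1}$ are to be
disjoint, included in $T_\sigma$ and at most half as long. We also require
\begin{equation}\label{eq:small}
m_n(T_\sigma-T_\tau)<8^{-n}\quad\text{for distinct strings $\sigma,\tau$ of
length $n$.}
\end{equation}
Suppose that level $n-1$ is built. For each $\sigma$ of length $n$, pick a
point $u_\sigma$ inside the interval of its parent. For almost every choice,
these points are distinct and $m_n(\{u_\sigma-u_\tau\})=0$ for all
$\sigma\neq\tau$. Small rational intervals around them then satisfy the
requirements. Condition \eqref{eq:small} is semi-decidable, so suitable
intervals can be found by a search.

Let $\theta(X)$ be the common point of the intervals $T_{X\uh n}$. For
$n\geq\max(N,j)$, the set $D_j$ is covered by at most $4^n$ of the differences
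in \eqref{eq:small}. Hence $m_N(D_j)\leq2^{-n}$.
\end{proof}

\subsection{Choice of the line}

\begin{proof}[Proof of theorem \ref{thm:all}]
If $\alpha$ is not weakly random, theorem \ref{thm:nonrandom} gives a line with
no exceptional point. Let then $\alpha$ be weakly random. Replacing $y$ by
$y-\lfloor\alpha\rfloor x$, we can assume that $\alpha\in[0,1]$. Take $c$ with
$(\alpha,c)\in K$, and let $X_{N,j}$ be the section of $E_N(D_j)$ at
$(\alpha,c)$. This is a compact set of abscissas.

We claim that $X_{N,j}$ is null. For a rational $\epsilon>0$, the lines of $K$
at which the section of $E_N(D_j)$ has length at least $\epsilon$ form an
effectively compact set. It is $\mu$-null by lemma \ref{lem:translates}. Its
image under $\pi$ is thus effectively closed and $\lambda$-null, and cannot
contain $\alpha$. This proves the claim.

Let $\ell=(\alpha,c+\theta(Z))$. To a point $p=(x,y)$ we associate
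\[
\mathcal P(p)=\{X\in\Cantor:y-\theta(X)\in B_x\},
\]
which is effectively closed relative to $p$, uniformly. If $p$ is on $\ell$
then $Z\in\mathcal P(p)$. If $\mathcal P(p)$ has another element $X$, then
$X\uh j\neq Z\uh j$ for some $j$, and
\[
\alpha x+c=y-\theta(Z)\in B_x+\theta(X)-\theta(Z)\subseteq B_x+D_j.
\]
So $x\in X_{N,j}$ for $N\geq|x|$. Outside $\bigcup_{N,j}X_{N,j}$ we therefore
have $\mathcal P(p)=\{Z\}$, and $p$ computes $Z$, uniformly.
\end{proof}

%*********************************
\section{Obstructions for almost every slope}\label{sec:obstruction}

Suppose that a functional reads a non-computable sequence along the lines of a
family with many slopes. We will see that arbitrarily close to this family
there is a second one, also with many slopes, on which the functional never
gives the right value of some bit. The two families must cross, and the
functional fails at the crossing points.

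\subsection{Segments avoiding a compact family}

\begin{lemma}\label{lem:gaps}
Let $K$ be a non-empty compact set of lines, $I$ a compact interval and
$\epsilon>0$. There is a neighborhood $W$ of $K$ with the following property.
If $K_1\subseteq W$ is compact and $\lambda(\pi(K_1))\geq\epsilon$, then some
line of $K_1$ meets some line of $K$ over $I$.
\end{lemma}

\begin{proof}
Let $S=s(K)$ and $T=t(K)$ be the compact sets of left and right heights. We
call \emph{gaps} of $S$ the connected components of $\R\setminus S$, and
similarly for $T$. Let $W_\delta$ be the set of lines whose two heights are
within $\delta$ of those of one line of $K$. We bound the measure of the set of
slopes of the lines $\ell'\in W_\delta$ whose segment meets no segment of $K$.

For such a line, $s(\ell')$ lies in a gap $g$ of $S$ and $t(\ell')$ in a gap
$g'$ of $T$, and
\[
\{\ell\in K:s(\ell)<s(\ell')\}=\{\ell\in K:t(\ell)<t(\ell')\}.
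\]
The left-hand side determines $g$ and is determined by it. The same holds for
the right-hand side and $g'$. So each gap of $S$ or $T$ occurs in at most one
pair $(g,g')$.

Let $\ell\in K$ have its heights within $\delta$ of those of $\ell'$. If $\ell$
is below $\ell'$, then $s(\ell')$ and $t(\ell')$ are within $\delta$ of the
lower ends of $g$ and $g'$. If it is above, they are within $\delta$ of the
upper ends. For a given pair $(g,g')$, the number $t(\ell')-s(\ell')$ is thus
confined to two intervals of length at most
$\min(\delta,|g|)+\min(\delta,|g'|)$. The slopes under consideration have outer
measure at most
\[
\frac2{|I|}\Big(\sum_g\min(\delta,|g|)+\sum_{g'}\min(\delta,|g'|)\Big).
\]
Each of $S$ and $T$ has two unbounded gaps, and the other gaps have finite
total length. By dominated convergence the bound tends to $0$ with $\delta$.
Take $W=W_\delta$ with $\delta$ small.
\end{proof}

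\subsection{The size of the failure set}

\begin{theorem}\label{thm:dimension}
Let $Z$ be non-computable. For almost every $\alpha$, for every line $\ell$ of
slope $\alpha$, every functional $\Phi$ and every interval $I$,
\[
\dimH\{x\in I:p_\ell(x)\text{ does not compute $Z$ by }\Phi\}=1.
\]
\end{theorem}

\begin{proof}
Fix a functional $\Phi$, a compact rational interval $I_0$ and a rational
$\beta\in(0,1)$. Consider the compact sets
\[
F_n(\ell)=\{x\in I_0:p_\ell(x)\notin G_{n,Z(n)}\},
\]
and let $\mathcal G$ be the set of lines $\ell$ for which all the $F_n(\ell)$
have $\beta$-dimensional Hausdorff measure zero. A line of non-zero slope has
only countably many points with a dyadic coordinate. By lemma \ref{lem:open},
such a line belongs to $\mathcal G$ as soon as $\Phi$ fails on it, over $I_0$,
on a set of dimension less than $\beta$. There are countably many triples
$(\Phi,I_0,\beta)$, so it suffices to prove that $\pi(\mathcal G)$ is null.

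The set $\mathcal G$ is a $G_\delta$, since the inclusion of $F_n(\ell)$ in a
given open set is an open condition on $\ell$. Suppose that the analytic set
$\pi(\mathcal G)$ has positive measure.

\smallskip
\emph{The first family.} By the Jankov--von Neumann uniformization theorem
\cite[18.1]{Kec95} and Lusin's theorem, $\mathcal G$ contains the graph $K$ of
a continuous function on a compact set of slopes of positive measure. Let $\nu$
be the lift of $\lambda$ to $K$. Passing to a compact subset, we can assume
that $K=\supp\nu$ and that one of the following holds:
\begin{enumerate}
\item[(a)] every line of the dual plane is $\nu$-null,
\item[(b)] $K$ is included in the set $L$ of lines through a point $(x_0,y_0)$.
\end{enumerate}
In case (b) we shrink $I_0$ so that $x_0\notin I_0$. This only decreases the
sets $F_n(\ell)$. We fix a compact interval $I$ in the interior of $I_0$ and a
rational $\epsilon$ with $0<\epsilon\leq\lambda(\pi(K))$.

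\smallskip
\emph{The second family.} Let $W$ be a finite union of closed rational squares
which contains $K$ and is included in the neighborhood given by lemma
\ref{lem:gaps}. For $X\in\Cantor$, let
\[
P_X=\{\ell\in W:p_\ell(I_0)\cap G_{n,1-X(n)}=\emptyset\text{ for all }n\}.
\]
This set is effectively compact relative to $X$, uniformly. So
$\lambda(\pi(P_X))$ is upper semi-computable from $X$, and
\[
\mathcal C=\{X\in\Cantor:\lambda(\pi(P_X))\geq\epsilon\}
\]
is effectively closed.

If the segment of $\ell$ over $I_0$ meets $G_{n,1-Z(n)}$, then $F_n(\ell)$
contains an interval. Hence $K\subseteq P_Z$ and $Z\in\mathcal C$. As $Z$ is
not computable, $\mathcal C$ has another element $X$. Fix $n$ with
$X(n)\neq Z(n)$. Lift the Lebesgue measure on $\pi(P_X)$ to $P_X$, by taking
the lowest line of each slope. Call $\nu_1$ this measure and $K_1$ its support.
Then $\lambda(\pi(K_1))\geq\epsilon$, and
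\begin{equation}\label{eq:wrong}
p_{\ell'}(I_0)\cap G_{n,Z(n)}=\emptyset\quad\text{for all }\ell'\in K_1.
\end{equation}
In particular $K_1$ is disjoint from $K$, because $F_n(\ell)\neq I_0$ for
$\ell\in K$.

\smallskip
\emph{The crossing points.} By lemma \ref{lem:gaps}, a line of $K$ meets a line
of $K_1$ over $I$. These two lines are distinct, so their slopes differ, and
they cross over the interior of $I_0$. The same is true of all nearby pairs.
Intersecting $K$ and $K_1$ with small closed balls, we get compact sets $K'$
and $K_1'$, of positive measure for $\nu$ and $\nu_1$ respectively, such that
every $\ell\in K'$ crosses every $\ell'\in K_1'$ over $I_0$. Both sets have
dimension at least $1$, as their images under $\pi$ have positive length. By
\eqref{eq:wrong},
\[
\chi(\ell,K_1')\subseteq F_n(\ell)\quad\text{for all }\ell\in K'.
\]
The set $\chi(\ell,K_1')$ has the same dimension as the set of directions from
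$\ell$ to $K_1'$. To reach a contradiction, we only need one $\ell\in K'$ for
which this dimension exceeds $\beta$.

In case (a), $K'$ is not contained in a line, and theorem \ref{thm:osw}
provides $\ell$. In case (b), $K_1'$ is disjoint from $L$, since the lines in
$L$ cross at $x_0\notin I_0$. Apply a projective transformation which sends $L$
to infinity. It maps $K_1'$ to a compact set of the same dimension. The radial
projections from the points of $K'$ become orthogonal projections, in a set of
directions of positive measure. Theorem \ref{thm:marstrand} then provides
$\ell$.
\end{proof}

Thus, for almost every slope, the null set of exceptions of the functional in
theorem \ref{thm:all} has dimension $1$, and no other choice of line or
functional can lower this dimension.

\subsection{Reductions with bounded use}

\begin{corollary}\label{cor:wtt}
Let $Z$ be non-computable. For almost every $\alpha$, for every line $\ell$ of
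slope $\alpha$ and every $f:\N\to\N$, the set of $x$ such that $p_\ell(x)$
computes $Z$ with use $f$ is meager. Every Kakeya set contains a point which
does not weak truth-table compute $Z$.
\end{corollary}

\begin{proof}
Let $\alpha$ be an irrational number satisfying the conclusion of theorem
\ref{thm:dimension}. If the set is not meager, a single functional $\Phi$
computes $Z$ with use $f$ for all $x$ in a somewhere dense set. By lemma
\ref{lem:open}, there is an interval on which $\Phi$ fails at countably many
points only. This contradicts theorem \ref{thm:dimension}. The last assertion
follows from the Baire category theorem, as there are countably many computable
functions $f$.
\end{proof}

%*********************************
\section{Codability vs randomness}\label{sec:randomness}

For reductions with bounded use, ``almost every slope'' can be replaced by
explicit randomness conditions. This relies on a quantitative form of the fact
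that disjoint segments are linearly ordered.

\subsection{Slopes of segments in disjoint open sets}

Fix a compact rational interval $I$ and an integer $A\geq1$. For an open set
$G\subseteq\R^2$, let $U(G)$ be the set of slopes of the segments over $I$
which are contained in $G$ and have both heights in $(-A,A)$. It is open, and
it is r.e.\ open when $G$ is.

\begin{lemma}\label{lem:disjoint}
If the open sets $G_i$ are pairwise disjoint, then
$\sum_i\lambda(U(G_i))\leq4A/|I|$.
\end{lemma}

\begin{proof}
Consider the segments with heights in $(-A,A)$ which are contained in some
$G_i$. Declare two of them equivalent if they are joined by a finite chain of
such segments, each meeting the next. All the segments of a class lie in the
same $G_i$. The classes are open in the coordinates $(s,t)$. Indeed, two
members of a small open square both meet a third member, with larger $s$ and
smaller $t$. So there are countably many classes.

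Let $\Delta$ and $\Delta'$ be distinct classes. A segment of $\Delta'$ is
disjoint from all those of $\Delta$. If it is above one of them, it is above
any other which meets that one, and hence above all of $\Delta$. The same holds
with the classes exchanged, so one class lies entirely above the other. The
intervals spanned by the sets $s(\Delta)$ therefore have disjoint interiors,
and so do those spanned by the sets $t(\Delta)$. Consequently
\[
\sum_i\lambda(U(G_i))\leq\sum_\Delta\diam\pi(\Delta)
\leq\sum_\Delta\frac{\diam s(\Delta)+\diam t(\Delta)}{|I|}\leq\frac{4A}{|I|}.
\qedhere
\]
\end{proof}

Given a functional $\Phi$ and a string $\sigma$, put
$U_\sigma=U\big(\bigcap_{n<|\sigma|}G_{n,\sigma(n)}\big)$. By lemmas
\ref{lem:open} and \ref{lem:disjoint},
\begin{equation}\label{eq:kraft}
\sum_{\sigma\in P}\lambda(U_\sigma)\leq\frac{4A}{|I|}
\quad\text{for every prefix-free set $P$ of strings.}
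\end{equation}
Suppose that on a line of irrational slope $\alpha$, the points computing $Z$
by $\Phi$ with a given use are somewhere dense. Lemma \ref{lem:open} then gives
$I$ and $A$ such that
\begin{equation}\label{eq:captured}
\alpha\in U_{Z\uh n}\quad\text{for all }n.
\end{equation}

\subsection{Weak randomness}

\begin{theorem}\label{thm:tt}
For a real $\alpha$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is not weakly random,
\item for every $Z\in\Cantor$ there is a line of slope $\alpha$ all of whose
points truth-table compute $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:nonrandom} shows that (1) implies (2). Assume (2). As
rationals are not weakly random, we can suppose that $\alpha$ is irrational.

Apply the Baire category theorem on each of the given lines. For every $Z$ we
get a triple $(\Phi,I,A)$, with $\Phi$ a truth-table functional, for which
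\eqref{eq:captured} holds. There are countably many triples, and for each of
them the set of $Z$ satisfying \eqref{eq:captured} is closed. By the Baire
category theorem in $\Cantor$, one of these sets contains all the extensions of
some string $\rho$.

For this triple and $n\geq|\rho|$, let $V_n$ be the intersection of the sets
$U_\sigma$ over the extensions $\sigma$ of $\rho$ of length $n$. Then
$\alpha\in V_n$, and \eqref{eq:kraft} gives
$\lambda(V_n)\leq2^{|\rho|-n}\,4A/|I|$. Since $\Phi$ is truth-table, $V_n$ is
defined in the real field by a formula involving finitely many squares, which
can be computed from $n$. By quantifier elimination it is a finite union of
intervals, with endpoints computable from $n$. The intersection of the closures
of the sets $V_n$ is an effectively closed null set containing $\alpha$.
\end{proof}

\subsection{The halting problem}

A \defin{balanced test} \cite{FHMNN15} is a sequence of r.e.\ open sets $W_n$
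with $\lambda(W_n)\leq2^{-n}$, such that an index for $W_n$ has a computable
approximation changing $O(2^n)$ times. A real is \defin{balanced random} if for
each balanced test it lies outside some $W_n$. Almost every real is balanced
random.

\begin{proposition}\label{prop:balanced}
For $Z=\emptyset'$, the first assertion of corollary \ref{cor:wtt} holds for
every balanced random $\alpha$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the binary expansion of a lower semi-computable Martin-L\"of
random real in $(0,1)$. It is weak truth-table reducible to $\emptyset'$. If
the assertion fails for an irrational $\alpha$, we therefore have $\Phi$, $I$
and $A$ such that $\alpha\in U_{\Omega\uh n}$ for all $n$.

By \eqref{eq:kraft}, the r.e.\ open set of the sequences $X$ such that
$\lambda(U_{X\uh n})>2^{k-n}$ for some $n$ has measure at most
$2^{-k}\,4A/|I|$. As $\Omega$ is random, there is $k$ with
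$\lambda(U_{\Omega\uh n})\leq2^{k-n}$ for all $n$. Put
$W_n=U_{\Omega\uh(n+k)}$. An increasing approximation of $\Omega$ changes its
first $n+k$ digits at most $2^{n+k}$ times. So $(W_n)$ is a balanced test, and
it captures $\alpha$.
\end{proof}

\begin{remark}\label{rem:open}
Let us indicate where the argument stops short of Yu's question. The proof of
theorem \ref{thm:dimension} defeats one functional, at the points where the
coding line meets a second family of lines. Another functional might succeed at
precisely these points. To defeat both by the same method, one would need three
concurrent lines taken from three families, each with a set of slopes of
positive measure, and then more for further functionals. We do not know an
analogue of lemma \ref{lem:gaps} which provides them.
\end{remark}

\end{document}
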